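# A short proof of the critical behavior of the α = 0 copolymer, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Giacomin and Lacoin proved that the localization transition of the α = 0 copolymer is of infinite order. They also estimated the free energy near criticality for three families of excursion laws. We give a short, self-contained proof of both theorems. All upper bounds follow from one fractional moment of a truncated partition function. All lower bounds follow from Jensen's and Chebyshev's inequalities, applied to two excursions. The proof also gives the exact asymptotics of the logarithm of the free energy in the two families where only non-matching bounds were known.

## 1. Model and results

Let $(\omega_n)_{n\ge1}$ be i.i.d. with mean $0$ and variance $1$, and let $\lambda(\beta)=\log\mathbb E e^{\beta\omega_1}$. Throughout, fix $0<\beta<\bar\beta:=\sup\{t:\lambda(t)<\infty\}$ and put
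$$q=\beta\lambda'(\beta)-\lambda(\beta)>0 .$$
Let $K(n)=L(n)/n$ be a probability distribution on $\mathbb N$, with $L$ positive and slowly varying. Define
$$\tilde L(x)=\int_x^\infty \frac{L(y)}y\,dy,\qquad R(x)=\frac{\tilde L(x)}{L(x)} .$$
For $h>0$, the energy and the weight of an excursion $(i,j]$ are
$$H_{i,j}=\sum_{n=i+1}^j\big(\beta\omega_n-\lambda(\beta)+h\big),\qquad a_{i,j}=K(j-i)\,\frac{1+e^{H_{i,j}}}2 .$$
We write $H_n=H_{0,n}$. The partition function (with $Z_0=1$) and the free energy are
$$Z_N=\sum_{d\ge1}\ \sum_{0=t_0<\dots<t_d=N}\ \prod_{i=1}^d a_{t_{i-1},t_i},\qquad F(h)=\lim_{N\to\infty}\frac1N\mathbb E\log Z_N .$$
This is the model of [1], with the signs of the excursions summed out. We have $\log (K(N)/2)\le\log Z_N\le\sum_{n\le N}|H_{n-1,n}|$. So $\log Z_N$ is integrable, the limit exists by superadditivity, and $F\ge0$.

**Theorem A.** *For every $L$ as above, every $b\in(0,1)$ and all sufficiently small $h>0$,*
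$$F(h)\le\exp\Big(-\frac{bq}{h}\log R(1/h)\Big).$$

For $\upsilon>1$ and $c_L>0$, consider the following three families. The last column defines a scale $M_r(h)$ for each $r>0$.

| Case | $L(x)\sim$ | $M_r(h)$ |
|---|---|---|
| (i) sub-logarithmic | $c_L(\log x)^{-1}(\log\log x)^{-\upsilon}$ | $(\upsilon+1)\,\frac rh\log\log\frac1h$ |
| (ii) logarithmic | $c_L(\log x)^{-\upsilon}$ | $(\upsilon-1)\,\frac rh\log\frac1h$ |
| (iii) super-logarithmic | $c_L\exp(-(\log x)^{1/\upsilon})$ | $(r/h)^{\upsilon/(\upsilon-1)}$ |

**Theorem B.** *In each of the three cases, $-\log F(h)\sim M_q(h)$ as $h\downarrow0$.*

### Previous results

The best previous results are due to Berger, Giacomin and Lacoin [1]; I know of no later proof or improvement. Theorem A is their Theorem 1.2. Their Theorem 1.4 gives case (iii) of Theorem B. In the other two cases it gives, with $q_2=\lambda(2\beta)-2\lambda(\beta)$,
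$$\text{(i)}\quad \upsilon q-o(1)\le\frac{-h\log F(h)}{\log\log(1/h)}\le(\upsilon+1)q_2+o(1),$$
$$\text{(ii)}\quad (\upsilon-1) q-o(1)\le\frac{-h\log F(h)}{\log(1/h)}\le(\upsilon+\tfrac52)q+o(1).$$
By convexity of $\lambda$ we have $q\le q_2$, so Theorem B implies these bounds.

### What is new

**A simpler proof.** The proof in [1] consists of four arguments:

1. a rare-stretch strategy, using sharp large deviation estimates;
2. a two-replica second moment estimate over trajectories with many excursions;
3. a global penalization of the environment;
4. a second penalization, combined with fractional moments, coarse graining, approximate subadditivity and an imported renewal Green function estimate.

Proposition 1 below replaces the last two. Lemma 2 and a variance bound for a finitely dependent sum replace the first two. We need no coarse graining, subadditivity, renewal estimates, replica computation or sharp large deviations. The only cited results are textbook facts on slow variation.

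**Sharp constants.** Cases (i) and (ii) of Theorem B are new. In case (i) the result holds for all $\beta<\bar\beta$, whereas $q_2=\infty$ for $\beta>\bar\beta/2$.

**Borrowed ideas.** Taking fractional moments excursion by excursion is due to Toninelli [5]. The comparison with a defective renewal and the alternation of long and short excursions both appear in [1]. Our truncation plays the role of the penalization used there. Lemma 2 is a randomized version of the stopping-time argument of Caravenna, Giacomin and Gubinelli [4], which reformulates the rare-stretch strategy of Bodineau and Giacomin [3].

### Preliminaries

We use the following standard facts [2, §§1.2, 1.3, 1.5]. The functions $\tilde L$ and $R$ are slowly varying, $R\to\infty$, and
$$\sum_{n\le x}L(n)\sim xL(x),\qquad \sum_{n>x}K(n)\sim\tilde L(x). \tag{1}$$
Any slowly varying $G$ satisfies $\log G(x)=o(\log x)$, and $G(cx)/G(x)\to1$ locally uniformly in $c>0$. It also satisfies Potter's bound $G(x)/G(y)\le 2y/x$ for $y\ge x\ge x_0$. In particular $\log K(n)\sim-\log n$.

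For Theorem B, set
$$\psi(u)=\upsilon\log\log u,\qquad \psi(u)=(\upsilon-1)\log u,\qquad \psi(u)=u^{1/\upsilon}$$
in cases (i), (ii), (iii) respectively. Then $\psi(u)/u$ is eventually decreasing, and
$$uL(e^u)=e^{-(1+o(1))\psi(u)}\qquad(u\to\infty). \tag{2}$$
In case (i), $\tilde L(x)\sim\frac{c_L}{\upsilon-1}(\log\log x)^{1-\upsilon}$, so $\log R(x)\sim-\log L(x)\sim\log\log x$. In cases (ii) and (iii), $\log R(x)$ and $\log L(x)$ are $o(\log x)$, hence $o(\psi(x))$. Substituting $M=M_r(h)$ therefore gives, in all three cases,
$$\frac{hM}{r}\sim\psi(M)+\log R(M)\sim\psi(M)-\log L(M)\qquad(h\downarrow0). \tag{3}$$
Below, $c$ and $C$ are positive constants independent of $h$.

## 2. Upper bounds

**Proposition 1.** *Fix $p\in(0,q)$. Let $M=M(h)$ and $\varepsilon=\varepsilon(h)\in[0,h/p]$. Suppose that, as $h\downarrow0$, we have $M\to\infty$, $\varepsilon\log M\to0$, and*
$$A:=e^{(h/p-\varepsilon)M}=o(R(M)),\qquad D:=\sum_{n\le e^M}K(n)\Big[\Big(\frac2{K(n)}\Big)^{\varepsilon}-1\Big]=o(\tilde L(M)).$$
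*Then $F(h)\le e^{-(1-o(1))M}$.*

*Proof.* The function $t\mapsto\lambda((1-t)\beta)-(1-t)\lambda(\beta)$ vanishes at $0$ and has derivative $-q<-p$ there. So for every sufficiently small $s\in(0,\frac12)$,
$$\mathbb E\,e^{(1-t)H_n}\le e^{(h-pt)n}\qquad(0\le t\le s). \tag{4}$$
Fix such an $s$, and let $h\le ps/4$ be small. Note that $\varepsilon\le s$.

*Step 1: truncation.* Let $\hat Z_N$ be $Z_N$ with each $H_{i,j}$ replaced by $H_{i,j}\wedge M$. A trajectory uses each interval at most once, so
$$\log Z_N\le\log\hat Z_N+\sum_{0\le i<j\le N}(H_{i,j}-M)_+ .$$
By $x_+\le e^{(1-s)x}$ and (4), we have $\mathbb E(H_n-M)_+\le e^{-(1-s)M}e^{-3psn/4}$. Summing over $n$ gives
$$\mathbb E\log Z_N\le\mathbb E\log\hat Z_N+CNe^{-(1-s)M}. \tag{5}$$

*Step 2: one excursion.* Put $\theta=1-\varepsilon$, $k=M/p$ and $m_n=\mathbb E\,e^{\theta(H_n\wedge M)}$. For $t\in[\varepsilon,s]$ we have $\theta(x\wedge M)\le(1-t)x+(t-\varepsilon)M$. Hence, by (4),
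$$m_n\le e^{(t-\varepsilon)M+(h-pt)n}.$$
For $n\le k$, the choice $t=\varepsilon$ gives $m_n\le A^{n/k}$, which is at most $1+An/k$ by convexity. For $n\ge k$, the choice $t=s$ gives a bound that decreases in $n$. This bound equals $A$ at $n=k$ and is at most $e^{-sM/2}$ at $n=2k$. Thus, for small $h$,
$$m_n\le1+An/k\quad\text{for all }n,\qquad\quad m_n\le\tfrac12\quad\text{for }n>2k. \tag{6}$$

*Step 3: fractional moment.* Let $w_n=(2/K(n))^\varepsilon$ for $n\le e^M$, and $w_n=1$ for $n>e^M$. Then $w_n\ge1$ for all $n$. Since $\varepsilon\log M\to0$, we also have $w_n\le2$ for $n\le2k$.

Put $f=Me^{-M}$. For $n>e^M$ we have $(2/K(n))^\varepsilon\le n\le e^{fn}$. Therefore, for every $n$,
$$\mathbb E\,a_{0,n}^\theta\le\Big(\frac{K(n)}2\Big)^\theta(1+m_n)$$
holds for the truncated weight $a_{0,n}$, and the right side is at most $e^{fn}\hat K(n)$, where
$$\hat K(n):=K(n)\,w_n\,\frac{1+m_n}2 .$$
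The inequality $(\sum x_i)^\theta\le\sum x_i^\theta$ and independence now give
$$\mathbb E\,\hat Z_N^\theta\le e^{fN}\sum_{d\ge1}\ \sum_{0=t_0<\dots<t_d=N}\ \prod_{i=1}^d\hat K(t_i-t_{i-1}). \tag{7}$$
By (6) and (1),
$$\begin{aligned}\sum_n\hat K(n)&=1+D+\frac12\sum_nK(n)w_n(m_n-1)\\&\le1+D+\frac Ak\sum_{n\le2k}L(n)-\frac14\sum_{n>2k}K(n)\\&=1+D+(2+o(1))AL(M)-\big(\tfrac14+o(1)\big)\tilde L(M).\end{aligned}$$
By the hypotheses on $A$ and $D$, this is less than $1$ for small $h$. The sum in (7) is then the probability that a defective renewal process visits $N$, so it is at most $1$.

Jensen's inequality gives $\mathbb E\log\hat Z_N\le\theta^{-1}\log\mathbb E\hat Z_N^\theta\le2fN$. Together with (5),
$$F(h)\le2Me^{-M}+Ce^{-(1-s)M}.$$
Since $s$ can be taken arbitrarily small, the proposition follows. ∎

### Proof of Theorem A

Take $\varepsilon=0$, $p=bq$ and $M=b^2qh^{-1}\log R(1/h)$. Then $D=0$ and $A=R(1/h)^b$. For small $h$ we have $M\ge1/h$, so Potter's bound gives
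$$R(M)\ge\frac{R(1/h)}{2hM}=\frac{R(1/h)}{2b^2q\log R(1/h)} .$$
Hence $A=o(R(M))$, and Proposition 1 yields $F(h)\le e^{-(1-o(1))M}$. Since $b<1$ is arbitrary, the theorem follows. ∎

### Proof of the upper bound on $F$ in Theorem B

Fix $0<r<p<q$ and put $b=r/p<1$. Take
$$M=M_r(h),\qquad\varepsilon=\frac hp\cdot\frac{\psi(M)}{\psi(M)+\log R(M)} .$$
By (3), $\varepsilon M\sim b\psi(M)$ and $\log A\sim b\log R(M)$. Thus $\varepsilon\log M\to0$ and $A=o(R(M))$.

It remains to bound $D$. Put $\delta=(1-b)/3$ and write $u=\log n$. Recall that $\log(2/K(n))\sim u$ and that $\psi(u)/u$ is eventually decreasing. Using also (2), we can fix $n_0\ge e^3$ such that, for all small $h$ and $n_0<n\le e^M$,
$$\log w_n\le2\varepsilon u,\qquad\log w_n\le(b+\delta)\psi(u),\qquad uL(n)\le e^{-(1-\delta)\psi(u)} .$$
Since $w-1\le w\log w$, these $n$ satisfy
$$K(n)(w_n-1)\le\frac{2\varepsilon}{n}\,e^{-\delta\psi(\log n)} .$$
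The terms $n\le n_0$ contribute $O(\varepsilon)$ to $D$. Comparing the remaining sum with an integral, we get
$$D\le C\,\frac{\psi(M)}M\int_3^Me^{-\delta\psi(u)}\,du .$$

In cases (ii) and (iii), the right side is $O(M^{-c})$, while $\tilde L$ is slowly varying. In case (i), it is $O\big((\log M)^{-\delta\upsilon}\log\log M\big)$, while $\tilde L(M)$ is of order $(\log\log M)^{1-\upsilon}$. So $D=o(\tilde L(M))$ in every case, and Proposition 1 gives
$$-\log F(h)\ge(1-o(1))M_r(h).$$
The ratio $M_r/M_q$ does not depend on $h$ and tends to $1$ as $r\uparrow q$. This proves the bound. ∎

## 3. Lower bounds

Let $z_j=\sum_{0<i<j}a_{0,i}\,a_{i,j}$ be the weight of reaching $j$ in exactly two excursions. Put $Y_j=z_1+\dots+z_j$ and $Y_0=0$.

**Lemma 2.** *There is $T_0$, depending only on $K$, such that for all integers $T\ge T_0$,*
$$F(h)\ge\frac{1-2(\log T)\,\mathbb P(Y_{T-1}<e)}{T}.$$

*Proof.* Call the numerator $g$. Since $F\ge0$, we may assume $g>0$. For large $T$ we have $z_T\ge K(1)K(T-1)/4\ge eT^{-2}$. Define a random probability vector by
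$$\pi_j=\frac{(Y_j\wedge e)-(Y_{j-1}\wedge e)}e\quad(1\le j<T),\qquad\pi_T=1-\frac{Y_{T-1}\wedge e}e .$$
Each $\pi_j$ depends only on $\omega_1,\dots,\omega_j$. Moreover $z_j\ge e\pi_j$ for $j<T$, and $\mathbb E\pi_T\le\mathbb P(Y_{T-1}<e)$.

Let $Z_{j,N}$ be the partition function on $(j,N]$. It is independent of $\pi_j$ and has the law of $Z_{N-j}$. For $N\ge T$, decomposing at the end of the second excursion gives
$$Z_N\ge\sum_{j\le T}z_jZ_{j,N}\ge e\Big(\sum_{j<T}\pi_jZ_{j,N}+\pi_T\,T^{-2}Z_{T,N}\Big).$$
By concavity of the logarithm,
$$\log Z_N\ge1-2\pi_T\log T+\sum_{j\le T}\pi_j\log Z_{j,N}.$$
Take expectations and write $v_N=\mathbb E\log Z_N$. Then
$$v_N\ge g+\sum_{j\le T}\mathbb E[\pi_j]\,v_{N-j}\ge g+\min_{1\le j\le T}v_{N-j}.$$
By induction, $v_N-gN/T$ never falls below its minimum over $0\le N<T$. Hence $F(h)\ge g/T$. ∎

### Proof of the lower bound on $F$ in Theorem B

Fix $r>q$, and choose $b\in(0,1)$ with $b^4r>q$. Put $M=M_r(h)$, $T=\lceil2e^M\rceil$, and
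$$I=\mathbb N\cap[e^{bM},e^M],\qquad J=\mathbb N\cap[b^4M/q,\ b^3M/q].$$
We keep only a long excursion that collects no energy, followed by a short one whose energy is truncated. That is, we set
$$X=\sum_{n\in I}X_n,\qquad X_n=\frac{K(n)}4\sum_{\ell\in J}K(\ell)\,e^{H_{n,n+\ell}\wedge (b^2M)} .$$
For small $h$, every term has $n+\ell<T$, so $X\le Y_{T-1}$.

*The mean.* Let $\tilde{\mathbb P}$ be the i.i.d. law whose marginal has density $e^{\beta\omega_1-\lambda(\beta)}$ with respect to that of $\mathbb P$. Under $\tilde{\mathbb P}$, the variables $\beta\omega_n-\lambda(\beta)$ have mean $q$. For $\ell\in J$ we have $q\ell/b\le b^2M$. Since $q/b>q$, the weak law of large numbers gives, for small $h$ and all $\ell\in J$,
$$\mathbb E\,e^{H_\ell\wedge (b^2M)}\ge\mathbb E\big[e^{H_\ell};\,H_\ell\le q\ell/b\big]=e^{h\ell}\,\tilde{\mathbb P}(H_\ell\le q\ell/b)\ge\tfrac12e^{b^4hM/q}.$$

By slow variation, $\sum_{\ell\in J}K(\ell)\ge cL(M)$. Also $\sum_{n\in I}K(n)\ge cML(e^M)$, because $L$ is asymptotic to a decreasing function and $\sum_{n\in I}1/n\sim(1-b)M$. By (2) and (3),
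$$\mathbb EX\ge c\,ML(e^M)\,L(M)\,e^{b^4hM/q}=\exp\Big[\Big(\frac{b^4}q-\frac1r+o(1)\Big)hM\Big]\longrightarrow\infty .$$

*The variance.* We have $K(n)\le1/n$ for large $n$, so $0\le X_n\le e^{-(b-b^2)M}$ for $n\in I$. The variables $X_n$ and $X_{n'}$ are independent when $|n-n'|\ge M/q$. Therefore
$$\operatorname{Var}X\le\sum_{\substack{n,n'\in I\\|n-n'|<M/q}}\mathbb E[X_nX_{n'}]\le CMe^{-(b-b^2)M}\,\mathbb EX .$$

*Conclusion.* Once $\mathbb EX\ge2e$, Chebyshev's inequality gives
$$\mathbb P(Y_{T-1}<e)\le\frac{4\operatorname{Var}X}{(\mathbb EX)^2}\le CMe^{-(b-b^2)M}=o\Big(\frac1{\log T}\Big).$$
By Lemma 2, $F(h)\ge1/(2T)$ for small $h$. Thus $-\log F(h)\le M_r(h)+O(1)$. Letting $r\downarrow q$ completes the proof of Theorem B. ∎
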